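\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\F}{\mathbb F}
\newcommand{\Zp}{\Z_p}\newcommand{\TT}{\mathbb T}\newcommand{\HH}{\mathbf H}
\newcommand{\cO}{\mathcal O}\newcommand{\cG}{\mathcal G}\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}\newcommand{\cS}{\mathcal S}
\newcommand{\fm}{\mathfrak m}\newcommand{\fl}{\mathfrak l}\newcommand{\fd}{\mathfrak d}
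\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sel}{Sel}\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\res}{res}\DeclareMathOperator{\loc}{loc}\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\Nrd}{Nrd}\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\length}{length}\DeclareMathOperator{\rank}{rank}\DeclareMathOperator{\coker}{coker}

\title[The leading term in the growth of Tate--Shafarevich groups]{The leading term in the growth of Tate--Shafarevich groups of $p$-supersingular elliptic curves over anticyclotomic $\Zp$-extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider an elliptic curve $E/\Q$ with good supersingular reduction at $p$ and an imaginary quadratic field $K$, other than a field of complex multiplication of $E$, over which $E$ has root number $+1$. For odd $p$, we determine the growth of the $p$-primary Tate--Shafarevich groups from one layer of the anticyclotomic $\Zp$-extension to the next, up to a constant for each parity. There is no cotorsion hypothesis, and no condition on $a_p(E)$, the conductor, the class number or the decomposition of $p$ in $K$. The same holds for $p=2$, except possibly for one field $K$. In the setting of I\c s\i k and Lei, the signed $\mu$-invariants turn out to be $0$ and $2\min\ord_pa_\ell(E)$, where $\ell$ runs over the primes inert in $K$. The second number can be positive.
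\end{abstract}
\maketitle

\section{Introduction}

Fix an elliptic curve $E/\Q$ and a prime $p$ of good reduction. Along a $\Zp$-extension, the orders $p^{e_n}$ of the $p$-primary Tate--Shafarevich groups of $E$ are expected to follow a regular pattern. At ordinary primes, Mazur's control theorem \cite{Maz} expresses $e_n-e_{n-1}$ through the Iwasawa invariants of a Selmer group. For supersingular primes and the cyclotomic tower of $\Q$, Kurihara \cite{Kur} and Kobayashi \cite{Kob} found an additional term of size $p^n/(p+1)$, together with invariants that depend on the parity of $n$. In both cases the leading term involves $\mu$-invariants, which the general formula leaves undetermined.

We are concerned with the anticyclotomic $\Zp$-extension $K_\infty=\bigcup K_n$ of an imaginary quadratic field $K$, where $[K_n:K]=p^n$, and with supersingular $p$. For split $p$, growth formulae were obtained by Iovita--Pollack \cite{IP} and, under the Heegner hypothesis, by Lei--Lim--M\"uller \cite{LLM}; see \cite{IL2} for abelian varieties. Curves with complex multiplication by $K$ are studied in \cite{BKO24,BHKO,Mul}. Our starting point is the following theorem of I\c s\i k and Lei \cite{IL}. Suppose that $p$ is odd and inert in $K$, that $a_p(E)=0$ and $p\nmid h_K$, that both signed Selmer groups $\Sel^\pm(E/K_\infty)$ are cotorsion, and that the groups $\Sha(E/K_n)[p^\infty]$ are finite. Then the ranks of $E(K_n)$ stabilize at some value $r_\infty$, and for $n\gg0$
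\begin{equation}\label{eq:IL}
e_n-e_{n-1}=2s_{n-1}+\mu_\pm\phi_n+\lambda_\pm-r_\infty,\qquad \pm=(-1)^n.
\end{equation}
Here $\phi_n=p^n-p^{n-1}$ and $s_n=\sum_{k=1}^n(-1)^{n-k}p^k$, while $\mu_\pm$ and $\lambda_\pm$ are the Iwasawa invariants of $\Sel^\pm(E/K_\infty)^\vee$.

The cotorsion hypothesis is verified in \cite{BBL,BLV} when $p\ge5$, the conductor $N$ is prime to the discriminant $D_K$, the inert part of $N$ is a square-free product of an odd number of primes, and $E[p]$ satisfies conditions on its image and ramification. Under conditions of this kind, Vatsal's theorem \cite{Vat} leads to the vanishing of $\mu$, as Pollack and Weston \cite{PW} showed for split $p$. Our aim is to remove these hypotheses and to compute the leading term.

\subsection{Statement of the main theorem}
From now on, $p^{e_n}$ is the order of the quotient of $\Sha(E/K_n)[p^\infty]$ by its maximal divisible subgroup. Write $L(E,s)=\sum a_kk^{-s}$ and put
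\[
\nu=\min\{\ord_p(a_\ell):\ \ell\text{ is a prime inert in }K\}.
\]
Bad primes and $p$ itself are allowed in this minimum. It is finite unless $E$ has complex multiplication by $K$. We have $\nu=0$ unless $p$ is inert, $G_K$ acts on $E[p]$ through a non-split Cartan subgroup, and no prime of multiplicative reduction is inert (Lemma~\ref{lem:res}).

If $p$ is inert, let $p^\delta$ be the number of primes of $K_\infty$ above $p$. Let $w$ denote the global root number, and put $w_0=(-1)^bw(E/\Q)$, where $b$ is the number of primes of split multiplicative reduction. We call $n$ \emph{degenerate} if $\nu>0$ and $(-1)^{n-\delta}=w_0$.

\begin{thmx}\label{main}
Let $E/\Q$ have good supersingular reduction at $p$. Let $K$ be an imaginary quadratic field such that $w(E/K)=+1$ and $E$ does not have complex multiplication by $K$.
\begin{enumerate}
\item[(i)] The corank of $\Sel_{p^\infty}(E/K_n)$, and hence the rank of $E(K_n)$, is bounded.
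\item[(ii)] If $p=2$, assume that $\nu=0$; this is automatic unless $K=\Q(\sqrt{\Delta_E})$. There are integers $\beta_\pm$ such that, for $n\gg0$ and $\pm=(-1)^n$,
\[
e_n-e_{n-1}=\beta_\pm+\begin{cases}
2s_{n-1}&\text{if $n$ is not degenerate,}\\
2s_{n-1}+2\nu\phi_n&\text{if $n$ is degenerate and $a_p=0$,}\\
2s_n&\text{if $n$ is degenerate and $a_p\ne0$.}
\end{cases}
\]
\end{enumerate}
\end{thmx}

In particular, if $\nu=0$, then $e_n=2p^{n+1}/(p^2-1)+\lambda n+\beta'_\pm$ for $n\gg0$ and some constants $\lambda,\beta'_\pm$, whether $p$ is split, inert or ramified. For the invariants in \eqref{eq:IL} we obtain the following.

\begin{corx}\label{cor}
In Theorem~\ref{main}, suppose that $p$ is odd and inert, $a_p=0$ and $p\nmid h_K$. Then both groups $\Sel^\pm(E/K_\infty)$ are cotorsion, and $\mu_{w_0}=2\nu$ and $\mu_{-w_0}=0$.
\end{corx}

\begin{remark}
The hypotheses of \cite{IL} imply ours. Indeed, they force the Selmer coranks to be bounded \cite[Corollary 4.12]{IL}, which excludes $w(E/K)=-1$ by \cite[\S7]{MR} and \cite{DD10}. They also exclude complex multiplication by $K$ \cite[Remark 1.1]{IL}. Both degenerate cases of Theorem~\ref{main} occur (\S\ref{sec:ex}). Thus a signed $\mu$-invariant can be positive even though $E[p]$ is irreducible.
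\end{remark}

\subsection{Organization}
Section~\ref{sec:local} bounds the cokernels of the local trace maps from below and studies systems of local points. In Section~\ref{sec:global} we compute the valuations of theta elements by the method of Vatsal and Cornut--Vatsal \cite{Vat,CV}, and we produce systems of local points from the first reciprocity law of Bertolini--Darmon \cite{BD,DI}. Section~\ref{sec:kob} expresses the Kobayashi rank of the Selmer group through a determinant. In Section~\ref{sec:proof} the reciprocity law bounds the valuation of this determinant from above, and we show that the upper and lower bounds match.

\subsection{Outlook}
We do not obtain a formula when $p=2$ and $\nu>0$. In that case our proof only shows that $e_n-e_{n-1}-2s_{n-1}$ lies between $-O(1)$ and $2\nu\phi_n+O(1)$. We also do not determine the constants $\beta_\pm$, whose analytic description belongs to the main conjecture.

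\section{Local objects}\label{sec:local}

Let $\gamma$ be a topological generator of $\Gamma=\Gal(K_\infty/K)$, and put $G_n=\Gal(K_n/K)$, $X=\gamma-1$, $\Lambda=\Zp[[X]]$ and $\Omega=\F_p[[X]]$. Put $\omega_n=\gamma^{p^n}-1$, $\Phi_n=\omega_n/\omega_{n-1}$, $\Lambda_n=\Lambda/\omega_n$ and $R_n=\Lambda/\Phi_n$. Let $\ord_n$ be the normalized valuation of $R_n$. A bar denotes reduction modulo $p$, so that $\bar\omega_n=X^{p^n}$ and $\bar\Phi_n=X^{\phi_n}$. We note that
\[
s_n=\phi_n+s_{n-2},\qquad s_{n-1}=\frac{p^n}{p+1}+O(1),\qquad \phi_n-s_{n-1}\to\infty.
\]
For $q\neq p$, the primes of $K$ above $q$ are finitely decomposed in $K_\infty$ if $q$ splits in $K$, and split completely otherwise. There is an integer $m_0$ such that $(\Zp+p^{n+m_0}\cO_{K,p})^\times/\Zp^\times$ maps isomorphically onto $\Gamma^{p^n}$ for $n\gg0$. Finally, $T$ is the $p$-adic Tate module of $E$, and $\cO$ is the unramified quadratic extension of $\Zp$.

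\subsection{The residual representation}
By \cite[Proposition 12]{Ser}, an inertia group at $p$ maps onto a non-split Cartan subgroup $\F_{p^2}^\times\subset\mathrm{Aut}(E[p])$, and the decomposition group maps onto its normalizer.

\begin{lemma}\label{lem:res}
\begin{enumerate}
\item[(i)] Let $L/K$ be a pro-$p$ Galois extension. The inertia groups of $L$ above $p$ act irreducibly on $E[p]$.
\item[(ii)] In any finite abelian extension of $\Q$ unramified at $p$, infinitely many primes $r$ with $a_r\not\equiv r+1\pmod p$ split completely.
\item[(iii)] Some $\sigma_0\in G_\Q\setminus G_K$ has eigenvalue $1$ on $T$ and acts on $E[p]$ as a non-scalar involution.
\item[(iv)] If $\nu>0$, the image of $\Zp[G_K]$ in $\End(E[p^\nu])$ is isomorphic to $\cO/p^\nu$ and is generated by inertia at $p$. Moreover, $p$ is inert, and $K=\Q(\sqrt{\Delta_E})$ if $p=2$.
\end{enumerate}
\end{lemma}
\begin{proof}
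The image of inertia in (i) contains the squares of $\F_{p^2}^\times$, which do not all lie in $\F_p$. For (ii), apply Chebotarev's theorem to an element of inertia acting non-trivially on $E[p]$. Such an element has no eigenvalue $1$.

In (iii), complex conjugation works unless $p=2$ and $\Delta_E>0$. In that case the mod $2$ representation is surjective, and $\Q(\sqrt{\Delta_E})$ is a quadratic field unramified at $2$. Also $j(E)>1728\ge-4t^3(t+8)$ for all $t\in\Q$. By the criterion of \cite{DD12}, the $2$-adic representation is surjective. The conjugates of the matrices $\left(\begin{smallmatrix}1&1\\0&d\end{smallmatrix}\right)$ generate $\mathrm{GL}_2(\Z_2)$, so their preimages do not all lie in $G_K$.

For (iv), let $A$ be the image in question and let $g\notin G_K$. By (i), an element of inertia generates a subring of $A$ isomorphic to $\cO/p^\nu$. All elements outside $G_K$ have trace $0$ modulo $p^\nu$, so $A$ and $Ag$ are orthogonal for the trace form. Hence $|A|^2\le p^{4\nu}$, and $A=\cO/p^\nu$. Since the trace form of $\F_{p^2}$ is non-zero, $g$ does not map into the Cartan subgroup. So $G_K$ is the preimage of that subgroup, which gives the last two assertions.
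\end{proof}

We fix $\sigma_0$ and write $\tau$ for its image in $\Gal(K_\infty/\Q)$. This is an involution which inverts $\Gamma$.

\subsection{Local Tate pairing}
For a rational prime $q$, put $K_{n,q}=K_n\otimes\Q_q$. Let $(\ ,\ )_q$ be the sum of the local Tate pairings on $H^1(K_{n,q},E[p^m])$, and define
\[
\langle x,y\rangle_q=\sum_{\sigma\in G_n}(\sigma^{-1}x,\tau y)_q\,\sigma\in\Lambda_n/p^m.
\]
This pairing is symmetric, $\Lambda$-bilinear, perfect and compatible with corestriction. The Kummer image and the unramified subgroup (for $q\ne p$) are their own annihilators. For global classes we have $\sum_q\langle x,y\rangle_q=0$.

Let $H_n=H^1(K_{n,p},T)$. By Lemma~\ref{lem:res}(i) and duality, $E[p]$ has local cohomology at $p$ only in degree one. Hence $H=\varprojlim H_n$ is free of rank $4$ over $\Lambda$, with $H_n=H/\omega_n$ and $H_n/p^m=H^1(K_{n,p},E[p^m])$. The map $\cor:H_n\to H_{n-1}$ is the projection, and $\res:H_{n-1}\to H_n$ is multiplication by $\Phi_n$. Let $L_n\subset H_n$ be the Kummer image, which is the group of points of the formal group $\hat E$ over $K_{n,p}$. Put
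\[
Q_n=H_n/L_n,\qquad P_n=L_n/\res L_{n-1},\qquad t_n=\length(L_{n-1}/\cor L_n).
\]

\begin{lemma}\label{lem:P}
The module $P_n$ is free of rank $2$ over $R_n$, and $\res:\bar L_{n-1}\to\bar L_n$ is injective. The module $Q_n$ is $\Zp$-free, and the kernel of $Q_n\to Q_{n-1}$ is $\Hom(P_n,R_n)$. The map $H/\Phi_n\simeq\omega_{n-1}H_n\to\Hom(P_n,R_n)$ is given by $\langle\ ,\ \rangle_p$, and its cokernel has length $t_n$.
\end{lemma}
\begin{proof}
The subgroup $\res L_{n-1}$ consists of the $\Gal(K_n/K_{n-1})$-invariants of the torsion-free group $L_n$. So $P_n$ is torsion-free. It has $\Zp$-rank $2\phi_n$ and is killed by $\Phi_n$, which proves the first sentence. The pairing identifies $Q_n$ with $\Hom_\Lambda(L_n,\Lambda_n)$. The kernel of $Q_n\to Q_{n-1}$ consists of the maps that vanish on $\res L_{n-1}$, and these take values in $\omega_{n-1}\Lambda_n\simeq R_n$. Now apply the snake lemma to $0\to L_n\to H_n\to Q_n\to0$ and its analogue at level $n-1$.
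\end{proof}

\subsection{Cokernels of the trace maps}
The next estimate uses the method of Hazewinkel \cite{Haz}; compare \cite{Kur}.

\begin{prop}\label{prop:trace}
We have $t_n\ge2s_{n-1}-O(1)$. If $p$ is odd and inert, then $\cor\bar L_n\ne0$ for $1\le n\le\delta+1$, and $t_n>2p^{n-2}$ for $n\ge\delta+2$.
\end{prop}
\begin{proof}
Let $k'/k$ be a ramified cyclic extension of $p$-adic fields of degree $p$, with maximal ideals $\fm'$ and $\fm$, different $\fm'^{\fd}$ and residue field of order $p^f$. Expand the $p$-fold sum $X_1+_{\hat E}\dots+_{\hat E}X_p$. Its monomials fall into orbits of length $p$ under cyclic permutation, apart from the terms $b_h(X_1\cdots X_p)^h$. Since $\sum b_hX^{ph}\equiv[p](X)\pmod p$ and $\hat E$ has height two, $p\mid b_h$ for $h<p$. The formal trace of $x\in\fm'$ is therefore
\begin{equation}\label{eq:haz}
\Tr(x+x')+x'',\qquad x'\in x^2\cO_{k'},\quad x''\in N_{k'/k}(x)^p\cO_k.
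\end{equation}
We have $\Tr(\fm'^i)=\fm^{\lfloor(i+\fd)/p\rfloor}$. So the formal trace maps $\hat E(\fm'^i)$ into $\hat E(\fm^j)$, where $j=\min(pi,\lfloor(i+\fd)/p\rfloor)$, and its cokernel has length at least $f(j-i)$. For $i=\lceil\fd/(p^2-1)\rceil$ this is at least $f(\fd/(p+1)-2)$.

Let $D_n$ be the exponent of $p$ in the norm of the discriminant of $K_n/K$. The sum of the numbers $f\fd$ over the ramified primes of $K_n/K_{n-1}$ is $u_n=D_n-pD_{n-1}$. For $n\gg0$, the characters of order $p^n$ have conductor $p^{n+m_0}\cO_K$, so $D_n-D_{n-1}=2(n+m_0)\phi_n$. Hence $u_{n+1}-u_n=2\phi_{n+1}$, and $u_n=2p^n+O(1)$. The number of primes above $p$ and their residue degrees are bounded, so the first claim follows.

Let $p$ be odd and inert. Then $p$ splits completely in $K_\delta/K$, which settles $n\le\delta$, and is totally ramified afterwards. Local characters of order $p^h>1$ have conductor $p^{h+1}$. The same computation gives $\fd=p^h+p-2$ at level $n=\delta+h$. If $h=1$, then \eqref{eq:haz} is congruent to $\Tr(x)$ modulo $\fm^2$, and $\Tr(\fm')=\fm$. If $h\ge2$, take $i=p^{h-2}$. Then $j=p^{h-1}$, and summing over the $p^\delta$ primes gives $t_n\ge2(p-1)p^{n-2}$.
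\end{proof}

\subsection{Systems of local points}
\begin{definition}
A \emph{system modulo $p^M$} is a sequence $c_n\in L_n/p^M$, defined for $n\gg0$, such that $\cor c_{n+1}=a_pc_n-\res c_{n-1}$. The \emph{index} $i_n$ of a pair of systems $c^1,c^2$ is the length of the $R_n$-module $P_n/(p^MP_n+R_nc^1_n+R_nc^2_n)$.
\end{definition}

These are the $Q$-systems of \cite{BBL}, without the primitivity condition. The following proposition takes the place of primitivity.

\begin{prop}\label{prop:mono}
If $i_n$ is bounded, then $i_{n+1}=i_{n-1}$ for $n\gg0$.
\end{prop}
\begin{proof}
Let $i_n\le k$ for all $n$, and let $n$ be large. Then $i_n$ is also the colength of the span of $c^1_n,c^2_n$ in $\bar P_n\simeq(\Omega/X^{\phi_n})^2$, and this span contains $X^k\bar P_n$. So
\[
I_n=\{(h_1,h_2)\in\Omega^2:\ h_1c^1_n+h_2c^2_n\in X^k\bar P_n\}
\]
has colength $2k-i_n$ in $\Omega^2$. It suffices to prove that $I_{n+1}\subset I_{n-1}$, because then $0\le i_{n+1}\le i_{n-1}$.

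We work modulo $p$, where $\cor\circ\res=0$. Let $c=h_1c^1+h_2c^2$ with $c_{n+1}\in X^ky+\res\bar L_n$ and $y\in\bar L_{n+1}$. Then $-\res c_{n-1}=X^k\cor y$. So the image of $\cor y$ in $\bar P_n$ is killed by $X^k$, and we may write $\cor y=X^{\phi_n-k}y'+\res y''$ with $y'\in\bar L_n$ and $y''\in\bar L_{n-1}$. As $X^{\phi_n}=\res\circ\cor$ and $\res$ is injective,
\[
-c_{n-1}=\cor y'+X^ky''.
\]
Now $X^ky'\in\Omega c_n^1+\Omega c_n^2+\res\bar L_{n-1}$, whence $X^k\cor y'\in\res\bar L_{n-2}$. The image of $\cor y'$ in $\bar P_{n-1}$ therefore lies in $X^{\phi_{n-1}-k}\bar P_{n-1}\subset X^k\bar P_{n-1}$. Thus $(h_1,h_2)\in I_{n-1}$.
\end{proof}

\subsection{Plus and minus submodules at inert primes}\label{sec:pm}
This subsection is needed only when $\nu>0$. Let $p$ be odd and inert. By Hasse's bound, $a_p=0$ or $a_p=\pm p$. The module $T/a_pT$ is free of rank one over $\cO/a_p$, with $G_{K_p}$ acting linearly and the rest of $G_{\Q_p}$ semilinearly. If $a_p=0$, this holds because $\hat E$ is a Lubin--Tate group over $\cO$, and then $\cO$ preserves $L_n$. Modulo $p$ it holds by the description of $E[p]$ above. In that case $\F_{p^2}$ acts on the finite flat group scheme $E[p]_{/\cO}$ by \cite[\S3.3]{Ray}, and so preserves $\bar L_n$.

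The adjoint of $x\in\cO$ for the Weil pairing is its conjugate, and $\tau$ is semilinear. So $\cO$ is self-adjoint for $\langle\ ,\ \rangle_p$. Hence $\langle\ ,\ \rangle_p=\Tr_{\cO/\Zp}[\ ,\ ]$ for a unique perfect symmetric $\cO[[X]]$-bilinear form $[\ ,\ ]$ on $H/a_pH$, which is free of rank two over $(\cO/a_p)[[X]]$.

For $a_p=0$, the next statement is a form of Rubin's conjecture, proved in \cite{BKO21,YZ}. The use of isotropic lines follows \cite{BKNO}. We give a proof because we also need $a_p\ne0$.

\begin{prop}\label{prop:pm}
There is a decomposition $H/a_pH=H^+\oplus H^-$ into free $(\cO/a_p)[[X]]$-modules of rank one, isotropic for $[\ ,\ ]$, such that for $n>\delta$ and $\varepsilon=(-1)^{n-\delta}$:
\begin{enumerate}
\item[(i)] the image of $L_n$ in $H/(a_p,\Phi_n)$ lies in $H^\varepsilon/\Phi_n$;
\item[(ii)] $\cor\bar L_{n+2}\subset\res\bar L_n$, and $\res^{-1}\circ\cor$ induces a surjection $\bar P_{n+2}\to\bar P_n$.
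\end{enumerate}
\end{prop}
\begin{proof}
The line $\bar L_0\subset\bar H/X$ is isotropic. By Hensel's lemma, $H/a_pH$ is a hyperbolic plane $H^+\oplus H^-$, where $H^-$ lifts $\bar L_0$. The preimage of $\bar L_n$ in $\bar H$ is an $\F_{p^2}[[X]]$-lattice which is unimodular for $X^{-p^n}[\ ,\ ]$. As $p$ is odd, a primitive isotropic vector of this lattice extends to a hyperbolic basis. Since there are only two isotropic lines, the lattice is
\[
X^{\alpha_n^+}\bar H^+\oplus X^{\alpha_n^-}\bar H^-,\qquad\alpha_n^\pm\ge0,\quad\alpha_n^++\alpha_n^-=p^n.
\]
Because $\bar P_n$ is free over $\Omega/X^{\phi_n}$, there is a sign $\varepsilon_n$ with
\[
\alpha_n^{\varepsilon_n}=\alpha_{n-1}^{\varepsilon_n},\qquad\alpha_n^{-\varepsilon_n}=\alpha_{n-1}^{-\varepsilon_n}+\phi_n.
\]
Reducing modulo $X^{p^{n-1}}$ gives $t_n=2\alpha_{n-1}^{\varepsilon_n}$.

We have $\alpha_0^-=0$. If $\alpha_{n-1}^-=0$ and $\varepsilon_n=+$, then $\cor\bar L_n=0$. So Proposition~\ref{prop:trace} gives $\varepsilon_n=-$ for $n\le\delta+1$. If $\varepsilon_n=\varepsilon_{n-1}$, then $t_n=2\alpha^{\varepsilon_n}_{n-2}\le2p^{n-2}$, which the same proposition excludes for $n\ge\delta+2$. Hence $\varepsilon_n=\varepsilon$ for $n>\delta$.

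It follows that $\cor\bar L_{n+2}=\res(X^{\alpha_n^\varepsilon}\bar H^\varepsilon)$, which gives (ii). The image of $L_n$ in $\bar H/X^{\phi_n}$ is that of $X^{\alpha_n^\varepsilon}\bar H^\varepsilon$, and is non-zero since $\alpha_n^\varepsilon\le p^{n-1}<\phi_n$. This proves (i) if $a_p\neq0$. If $a_p=0$, the image of $L_n$ in $H/\Phi_n$ is totally isotropic over the domain $\cO\otimes R_n$. It therefore lies in one of the two summands, and its reduction shows which.
\end{proof}

\section{Theta elements and Heegner classes}\label{sec:global}

From now on, $w(E/K)=+1$ and $\nu<\infty$.

\subsection{Theta elements}
By the theorem of Tunnell and Saito \cite{Tun,Sai}, for each $q$ there is a unique quaternion algebra $B_q\supset K_q$ on which the local representation attached to $E$ has a non-zero $K_q^\times$-invariant functional. Since $w(E/K)=+1$, these are the completions of a definite quaternion algebra $B\supset K$. It is split at the primes that split in $K$ or do not divide $N$. Let $\Pi$ be the Jacquet--Langlands transfer of the automorphic representation of $E$ to $B^\times$. Choose an open subgroup $U=\prod'U_q$ of $\hat B^\times$, containing $\hat\Q^\times$ and compact modulo it, as follows.
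\begin{itemize}
\item If $q\ne p$ is non-split and divides $ND_K$, then $U_q$ contains $K_q^\times$ and fixes a non-zero vector of $\Pi_q$. This is possible because $K_q^\times/\Q_q^\times$ is compact.
\item Otherwise, $U_q$ is generated by $\Q_q^\times$ and the units of an Eichler order of level $N\Z_q$ containing $\cO_{K,q}$.
\end{itemize}
Thus $K_q^\times\subset U_q$ for every non-split $q\ne p$. As $\Pi$ is defined over $\Q$, it contains a function $f:B^\times\backslash\hat B^\times/U\to\Z$ which is non-zero modulo $p$. Test vectors of this kind, and the two halves of the Shimura set used below, appear for CM forms in \cite{BHKO}.

Let $U^p$ be the part of $U$ away from $p$, and put $\cG=\hat K^\times/K^\times\hat\Q^\times(\hat K^\times\cap U^p)$. Its torsion subgroup $\cT$ is finite, and $\cG/\cT=\Gamma$. Let $\cG_m\subset\cG$ be the image of $(\Zp+p^m\cO_{K,p})^\times$. Choose $g_m\in B_p^\times$ so that the vertices $g_mU_p$ of the Bruhat--Tits tree form a path whose $m$-th vertex has conductor $p^m$. For $n\gg0$ and $m=n+m_0$, put
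\[
\theta_n=\sum_{t\in\cG/\cG_m}f(tg_m)\,t^{-1}\in\Lambda_n.
\]
The neighbours of $g_m$ are $g_{m-1}$ and the $p$ translates of $g_{m+1}$ under $(\Zp+p^m\cO_{K,p})^\times$. Hence
\begin{equation}\label{eq:norm}
\theta_{n+1}\equiv a_p\theta_n-\Phi_n\theta_{n-1}\pmod{\omega_n}.
\end{equation}
Let $p^{\mu(\theta_n)}$ be the largest power of $p$ dividing $\theta_n$. We use the following case of \cite[Corollary 2.10]{CV}.

\begin{theorem}[Cornut--Vatsal]\label{thm:CV}
Let $C\subset\hat B^\times$ be compact open, and consider $\Nrd:B^\times\backslash\hat B^\times/C\to\Q_{>0}^\times\backslash\hat\Q^\times/\Nrd C$. Let $t_1,\dots,t_k\in\hat K^\times$ have $p$-components that are pairwise distinct modulo $K^\times\Q_p^\times$. For $m\gg0$, the set of tuples $(tt_ig_m)_{i}$, with $t\in\hat K^\times$, is a union of fibres of $\Nrd^k$ in $(B^\times\backslash\hat B^\times/C)^k$.
\end{theorem}

\begin{prop}\label{prop:theta}
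For $n\gg0$, the following hold.
\begin{enumerate}
\item[(i)] $\mu(\theta_n)$ depends only on the parity of $n$. One of its two values is $0$, and the other is at most $\nu$.
\item[(ii)] Put $q_n=s_n$ if $a_p\ne0$ and $\mu(\theta_n)>0$, and $q_n=s_{n-1}+\mu(\theta_n)\phi_n$ otherwise. Then $\ord_n\theta_n-q_n$ is finite and depends only on the parity of $n$.
\end{enumerate}
\end{prop}
\begin{proof}
We first check that Theorem~\ref{thm:CV} applies to representatives of $\cT$. Suppose that $t\in\hat K^\times$ has $t_p=1$ and that $t^k\in\alpha\hat\Q^\times U^p$ with $\alpha\in K^\times$ and $k\ge1$. The $p$-component shows that $\alpha\in\Q^\times$. Since $K_q^\times/(K_q^\times\cap U_q)$ is trivial or infinite cyclic for each $q\ne p$, we get $t\in U^p$. So $t$ is trivial in $\cG$, as required.

Let $\eta$ be the quadratic character of $K$, viewed on $\hat\Q^\times/\Q^\times_{>0}$. The sign $\eta(\Nrd g)$ divides $\hat B^\times$ into two halves. If $p^j$ divides $f$ on the half containing $g_m$, then $p^j\mid\theta_n$. Conversely, suppose that $p^j\mid\theta_n$, so that $\sum_{t'\in\cT}f(tt'g_m)\equiv0\pmod{p^j}$ for all $t$. Apply Theorem~\ref{thm:CV} with $C\subset U$ maximal at $p$, and vary one coordinate. This shows that $f$ is constant modulo $p^j$ on each fibre of $\Nrd$ meeting $\hat K^\times g_m$. These fibres cover the half containing $g_m$. By Lemma~\ref{lem:res}(ii), some Hecke operator $T_r$ with $a_r\not\equiv r+1\pmod p$ preserves all fibres, so the constants are zero. Thus $\mu(\theta_n)$ is the least valuation of $f$ on the half containing $g_m$.

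On one half this least valuation is $0$. Call it $\nu'$ on the other. If $\ell\nmid N$ is inert, then $T_\ell$ exchanges the halves, so $p^{\nu'}\mid a_\ell$. If $\ell\,\|\,N$ is inert, then $B_\ell$ is a division algebra and $\Pi_\ell$ is a character. A uniformizer of $B_\ell$ exchanges the halves and multiplies $f$ by $\pm1$, so $\nu'=0$. If $\ell^2\mid N$, then $a_\ell=0$. Hence $\nu'\le\nu$. If $\nu>0$, then $p$ is inert and the $g_m$ alternate between the halves. This proves (i).

Let $\lambda(\theta_n)<p^n$ be the $X$-adic order of $p^{-\mu(\theta_n)}\theta_n$ in $\Omega/X^{p^n}$. The rest is a familiar calculation (cf.\ \cite{Kur,ARK}). If $a_p=0$ or $\mu(\theta_{n+1})=0$, then \eqref{eq:norm} gives $\lambda(\theta_{n+1})=\phi_n+\lambda(\theta_{n-1})$. So $\lambda(\theta_{n+1})-s_n$ is constant along this parity. Otherwise $a_p=\pm p$, $\mu(\theta_{n\pm1})=1$ and $\mu(\theta_n)=0$. The first case gives $\lambda(\theta_n)<\phi_n$, so dividing \eqref{eq:norm} by $p$ gives $\lambda(\theta_{n+1})=\lambda(\theta_n)$. Then $\lambda(\theta_{n+1})-s_{n-1}$ is constant. In all cases $\lambda(\theta_n)<\phi_n$ for $n\gg0$, and therefore $\ord_n\theta_n=\mu(\theta_n)\phi_n+\lambda(\theta_n)$.
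\end{proof}

\subsection{Admissible places}
Fix a prime $r_0\nmid6pND_K$. Let $U'\subset U$ be the normal subgroup obtained by replacing $U_{r_0}$ with $\Q_{r_0}^\times$ times the principal congruence subgroup of level $r_0$. Torsion elements of $B^\times/\Q^\times$ have order dividing $12$, so $B^\times\cap gU'g^{-1}=\Q^\times$ for all $g$. Let $\Sigma$ be the set of primes dividing $r_0pND_K$.

A place $\fl$ of $\bar\Q$ above a prime $\ell\notin\Sigma$ is \emph{$M$-admissible} if its Frobenius agrees with $\sigma_0$ on $K(E[p^M])$. Then $\ell$ is inert in $K$ and $a_\ell\equiv\ell+1\pmod{p^M}$. Fix $v_0\in T$ such that $v_0$ and $v_1=(\sigma_0-1)v_0$ form a basis. Fix a generator of $\Zp(1)$, and hence of the pro-$p$ tame inertia group at $\fl$. As $\sigma_0v_1\equiv\ell v_1\pmod{p^M}$, some class $v_\fl\in H^1(K_\ell,E[p^M])$ sends this generator to $v_1$. We view $v_\fl$ in $H^1(K_{n,\ell},E[p^M])$, supported at the prime below $\fl$. For $j\le M$ and $z\in H^1(K_n,E[p^j])$ unramified at $\ell$, put
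\[
\ev_\fl(z)=\langle z,v_\fl\rangle_\ell\in\Lambda_n/p^j.
\]
This map is $\Lambda$-linear and compatible with corestriction.

\begin{lemma}\label{lem:cheb}
Let $z\in H^1(K_n,E[p])$ be unramified outside $\Sigma$, and suppose that $\ev_\fl(z)=0$ for all $M$-admissible $\fl$. Then $z+\tau z$ vanishes over $L=K_n(E[p^M])$. Moreover, $X^kz=0$ for some $k$ depending only on $M$.
\end{lemma}
\begin{proof}
Let $z'$ be a cocycle representing $\tau z$. The coefficient of the identity in $\ev_\fl(z)$ is, up to a unit, the Weil pairing of $z'(\mathrm{Frob}_\fl^2)$ with $v_1$. By Chebotarev's theorem,
\[
z'((\sigma_0g)^2)=z'(\sigma_0^2)+z'(\sigma_0^{-1}g\sigma_0)+z'(g)
\]
lies in the line $\F_pv_1=(\sigma_0-1)E[p]$ for every $g\in G_L$. Subtracting the case $g=1$, we see that $z+\tau z$ maps $G_L$ into this line. The image is $G_{K_n}$-stable, so it is zero by Lemma~\ref{lem:res}(i).

The same applies to $\gamma z$. Since $\tau\gamma=\gamma^{-1}\tau$, it follows that $(\gamma^2-1)z$ lies in $H^1(\Gal(L/K_n),E[p])$. The order of this $\Omega$-module is bounded in terms of $M$, and $\gamma^2-1$ divides $X^2$ in $\Omega$.
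\end{proof}

\subsection{Heegner classes}
The next proposition is a version of the first reciprocity law of \cite{BD}. As in Nekov\'a\v r's work \cite{Nek}, we use neither Ihara's lemma nor multiplicity one. What matters for us is that the error term is a power of $X$, and not of $p$.

\begin{prop}\label{prop:ES}
Let $M\ge1$. There are integers $M'\ge M$, $k\geq0$ and $n_0$ with the following property. For every $M'$-admissible $\fl$, there is a system $(c_n)_{n\ge n_0}$ modulo $p^M$ such that
\[
\langle z,c_n\rangle_p=X^k\theta_n\ev_\fl(z)
\]
for all $z\in H^1(K_n,E[p^M])$ that lie in the Kummer image at all primes not above $p$.
\end{prop}
\begin{proof}
Let $\fl$ be $M'$-admissible, where $M'$ will be chosen in Step 4.

\emph{Step 1: the Shimura curve.} Let $B'$ be the quaternion algebra obtained from $B$ by changing the invariants at $\ell$ and $\infty$. Let $\mathcal C/\Q$ be its Shimura curve of level $U'^{\ell}\cdot\Q_\ell^\times\cO_{B'_\ell}^\times$. Write $J=\mathrm{Pic}^0(\mathcal C)$, and let $W$ be the Atkin--Lehner involution at $\ell$. The curve need not be geometrically connected. It has good reduction at $p$ and outside $\Sigma\cup\{\ell\}$. We recall two consequences of the \v Cerednik--Drinfeld theorem and Shimura's reciprocity law; see \cite{BC} and \cite[\S1]{Nek}.
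\begin{enumerate}
\item[(a)] Over $K_\ell$, the curve $\mathcal C$ is a disjoint union of Mumford curves. By the choice of $U'$, Drinfeld's model is regular and semistable. Its dual graph has vertex set $(B^\times\backslash\hat B^\times/U')\times\Z/2$, compatibly with Hecke operators away from $\ell$. The neighbours of $(g,j)$ are the $(g',j+1)$ with $g'$ in $T_\ell g$. The Frobenius of $\Q_\ell$ acts on the graph as $W$ does, sending $(g,j)$ to $(g,j+1)$.
\item[(b)] For a suitable identification $\hat B^\ell\simeq\hat B'^\ell$, there is a Hecke-equivariant family of CM points $y(g)\in\mathcal C(K^{\rm ab})$, indexed by $g\in\hat B^{\ell,\times}/U'^\ell$. An id\`ele $t\in\hat K^\times$ acts by $t\cdot y(g)=y(t^\ell g)$; we normalize the Artin map accordingly. At $\fl$, the point $y(g)$ is $K_\ell$-rational and reduces to the component $(g,0)$.
\end{enumerate}

Let $\Psi$ be the component group of $J$ over $K_\ell$. It is the group of combinations of vertices of degree zero on each connected component, modulo the image of the Laplacian \cite[\S9.6]{BLR}. The function $F(g,j)=f(g)$ has Laplacian $(a_\ell-\ell-1)F$. It therefore defines $F:\Psi\to\Z/p^{M'}$, with $F\circ W=F$ and $F\circ T_r=a_rF$ for $r=p$ and for $r\notin\Sigma\cup\{\ell\}$.

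By Lemma~\ref{lem:res}(ii), choose such an $r\neq p$ for which $T_r$ preserves the geometric components and $a_r-r-1$ is a unit. The operator $\xi=T_r-r-1$ produces divisors of degree zero on each component. Applying it to vertices shows that $F$ is surjective. Let $\TT\subset\End(J)\otimes\Zp$ be generated by $W$ and the Hecke operators above. Then $F$ is linear for a homomorphism $\TT\to\Z/p^{M'}$. Let $\fm$ be the corresponding maximal ideal.

\emph{Step 2: a map to $E[p^{M'}]$.} The space $T_pJ\otimes\bar\Q_p$ is a sum of representations attached to newforms of weight two, on each of which $\TT$ acts by scalars. Since $E[p]$ is absolutely irreducible, \cite[Th\'eor\`emes 1 and 2]{Car} give a representation $\rho$ of $G_\Q$ on $\TT_\fm^2$ with Frobenius traces $T_r$, and an isomorphism $\rho\otimes\Z/p^{M'}\simeq E[p^{M'}]$. The algebra $\TT_\fm[G_\Q]$ acts on $(T_pJ)_\fm$ through its image under $\rho$, which is $M_2(\TT_\fm)$. Hence $(T_pJ)_\fm=\rho\otimes_{\TT_\fm}\mathcal N$ for some $\TT_\fm$-module $\mathcal N$.

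The uniformization of $J$ at $\fl$ gives an exact sequence $0\to Y(1)\to T_pJ\to Y'\to0$ of free $\Zp$-modules. Here $Y$ is the cocharacter group of the torus tensored with $\Zp$, and it surjects onto $\Psi\otimes\Zp$. By (a), a Frobenius element $\sigma$ acts as $\ell W$ on $Y(1)$ and as $W$ on $Y'$. So $(\sigma-\ell W)(\sigma-W)=0$ and $Y(1)=\ker(\sigma-\ell W)$. Lift $v_0$ to $\tilde v_0\in\rho$ and put $\tilde v_1=(\sigma-W)\tilde v_0$. These vectors form a basis, and $\sigma-\ell W$ sends $\tilde v_1$ to $0$ and $\tilde v_0$ to $\tilde v_1+(1-\ell)W\tilde v_0$. It follows that $Y(1)_\fm=\tilde v_1\otimes\mathcal N$.

We may thus regard $F$ as a $\TT$-linear map on $\mathcal N$. Tensoring with $\rho$ gives the unique $\TT[G_\Q]$-homomorphism
\[
\psi:T_pJ\to E[p^{M'}]\quad\text{such that}\quad\psi(x)=F(x)v_1\ \text{ for }x\in Y(1).
\]
For a point $P$ of $J$, let $\kappa(P)$ be the image under $\psi$ of its Kummer class. A point $P\in J(K_\ell)$ lifts to the torus, and its Kummer class sends the generator of tame inertia to the valuation of the lift. So $\kappa(P)$ sends this generator to $F(P)v_1$, up to a sign that does not depend on $P$.

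\emph{Step 3: the classes.} Define $\cG'$ like $\cG$, using $U'$. Write $\cG'=\cG'(p)\times\cG''$, where $(p)$ denotes the pro-$p$ part and $\cG''$ is finite. Let $K'/K$ be the extension with group $\cG'(p)$. Put
\[
\kappa'_m=\kappa\Big(\xi\sum_{t\in\cG''}t\cdot y(g_m)\Big)\in H^1(K',E[p^{M'}]).
\]
The group $U/U'$ acts on $\mathcal C$ over $\Q$, commutes with $\TT$ and fixes $F$. By uniqueness it fixes $\psi$. By (b), the Galois action of $u\in\hat K^\times\cap U^p$ on the points $t\cdot y(g_m)$ agrees with the action of its image in $U/U'$. So $\cG'(p)$ acts on $\kappa'_m$ through $\cG(p)$, and we can define
\[
\kappa_n=\sum_{t\in\cT(p)}t\kappa'_m,\qquad m=n+m_0.
\]
This class is fixed by $\Gal(K'/K_n)$. As $E(K')[p]=0$, it descends uniquely to $K_n$. The argument for \eqref{eq:norm} gives $\cor\kappa_{n+1}=a_p\kappa_n-\res\kappa_{n-1}$, for $n$ beyond a bound independent of $\fl$. If $p^h$ is the order of the kernel of $\cG'(p)\to\cG(p)$, then $p^h\kappa_n=\kappa(P)$ for some $P\in J(K_n)$.

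\emph{Step 4: local conditions.} Outside $\Sigma\cup\{\ell\}$, the class $\kappa_n$ is unramified. The prime $\ell$ splits completely in $K'/K$. So (b) and Step 2 show that $\loc_\ell\kappa_n\equiv u\theta_nv_\fl$ modulo unramified classes, where $u\in\Zp^\times$ is independent of $n$.

At $p$, all Jordan--H\"older factors of $J[p^{M'}]_\fm$ are isomorphic to $E[p]$, which is irreducible of dimension two under inertia. By \cite[\S3.3]{Ray}, $E[p]$ has a unique finite flat model over $\Zp$. This includes $p=2$, where the only exceptions are \'etale or multiplicative. By d\'evissage and closure of the graph, $\psi$ extends to a morphism of finite flat group schemes. Hence $\kappa(P)$ is a flat class at $p$, that is, it lies in $L_n/p^{M'}$. As $Q_n$ is torsion-free, $\loc_p\kappa_n$ lies in $L_n/p^M$ after reduction modulo $p^M$, provided that $M'\ge M+h$.

Let $q\in\Sigma\setminus\{p\}$ be non-split, so that the completions of $K_n$ above $q$ equal $K_q$. We also require $p^{M'-M}$ to kill the finite group $H^2(K_q,T)$. Then every class in $H^1(K_q,E[p^{M'}])$ reduces modulo $p^M$ into the image of $H^1(K_q,T)$, which is the Kummer image.

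If $q\in\Sigma\setminus\{p\}$ is split, then $H^1(K_{n,q},E[p^M])$ has bounded order, so it is killed by $X^k$ for some $k$ independent of $n$.

Thus, modulo $p^M$, only $q=p$ and $q=\ell$ contribute to $\sum_q\langle z,X^k\kappa_n\rangle_q=0$. We take $c_n=-u^{-1}X^k\loc_p\kappa_n$.
\end{proof}

\section{Kobayashi ranks}\label{sec:kob}

Let $(A_n)$ be a projective system of finitely generated $\Zp$-modules. If $\pi_n:A_n\to A_{n-1}$ has finite kernel and cokernel, its Kobayashi rank is
\[
\nabla A_n=\length\ker\pi_n-\length\coker\pi_n+\rank_{\Zp}A_{n-1}.
\]
It is additive in short exact sequences. For a finitely generated torsion $\Lambda$-module $A$, we have $\nabla(A/\omega_n)=\ord_n\Char A$ when $n\gg0$. See \cite[Lemmas 10.4 and 10.5]{Kob}.

Write $H^i_\Sigma$ for the cohomology of the maximal extension unramified outside $\Sigma$, and $\HH^i=\varprojlim H^i_\Sigma(K_n,T)$. Since $E(K)[p]=0$ and $K$ is totally imaginary, $\HH^1$ and $\HH^2$ are the kernel and cokernel of a map $\partial:\Lambda^{h+2}\to\Lambda^h$ whose reduction modulo $\omega_n$ computes $H^i_\Sigma(K_n,T)$. In particular, $\HH^1$ is free.

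Let $\HH^2_{\loc}=\bigoplus_{q\in\Sigma}\varprojlim H^2(K_{n,q},T)$, which is a torsion module. Let $Z$ be the kernel of the surjection $\HH^2\to\HH^2_{\loc}$. Let $\cX_n$ and $Z_n$ be the Pontryagin duals of $\Sel_{p^\infty}(E/K_n)$ and of the fine Selmer group $\Sel^0(E/K_n)$. With $C_n=\coker(H^1_\Sigma(K_n,T)\to Q_n)$, Poitou--Tate duality gives exact sequences
\begin{equation}\label{eq:PT}
\begin{gathered}
0\to C_n\to\cX_n\to Z_n\to0,\\
0\to Z_n\to\HH^2/\omega_n\to\HH^2_{\loc}/\omega_n\to0.
\end{gathered}
\end{equation}
Let $d_n\le\infty$ be the length of the cokernel of the map $\HH^1\to\Hom(P_n,R_n)$ given by $\langle\ ,\ \rangle_p$. It factors through $H$, so Lemma~\ref{lem:P} and Proposition~\ref{prop:trace} give
\begin{equation}\label{eq:lower}
d_n\ge t_n\ge2s_{n-1}-O(1).
\end{equation}

\begin{prop}\label{prop:kob}
Suppose that $Z$ is torsion and that $d_n<\infty$ for $n\gg0$. Then, for $n\gg0$, $\nabla\cX_n$ is defined and equals $d_n+\ord_n\Char Z$.
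\end{prop}
\begin{proof}
The local Iwasawa cohomology at $p$ is the free module $H$ in degree one. So localization is induced by a map $\Lambda^{h+2}\to H$. Together with $\partial$, this gives maps
\[
u_n:\Lambda_n^{h+2}\to\Lambda_n^h\oplus Q_n
\]
between free $\Zp$-modules of equal rank. Let $A_n=\ker u_n$ and $A'_n=\coker u_n$. The transition maps on source and target are surjective. By Lemma~\ref{lem:P}, the map induced on their kernels is $u_n':R_n^{h+2}\to R_n^h\oplus\Hom(P_n,R_n)$.

As $\HH^2$ is torsion, $\HH^1$ has a basis $z_1,z_2$. Choose $y_1,\dots,y_h\in\Lambda^{h+2}$ with $g=\det(z_1,z_2,y_1,\dots,y_h)\ne0$. Then $\det(\partial y_i)$ generates $g\Char\HH^2$. Evaluating $u'_n$ on these $h+2$ vectors gives a block triangular matrix. Hence, for $n\gg0$,
\[
\ord_n\det u_n'=\ord_n\Char\HH^2+d_n<\infty.
\]
The snake lemma now gives $0\to A_n\to A_{n-1}\to\coker u'_n\to A'_n\to A'_{n-1}\to0$. In particular $\omega_{n-1}$ kills $A_n$, so $A_n\subset\Phi_n\Lambda_n^{h+2}$. Multiplication by $\Phi_n$ is injective from level $n-1$ to level $n$, on both the source and the target. Thus $A_n=\Phi_nA_{n-1}$, and its image in $A_{n-1}$ is $pA_{n-1}$. Since $A_{n-1}$ and $A'_{n-1}$ have the same rank, $\nabla A'_n=\ord_n\det u'_n$. We conclude by additivity, using $0\to C_n\to A'_n\to\HH^2/\omega_n\to0$ and \eqref{eq:PT}.
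\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

\subsection{Fine Selmer groups}
\begin{prop}\label{prop:fine}
The module $Z$ is finitely generated over $\Zp$, and the groups $\Sel^0(E/K_n)[p]$ have bounded order. In particular, $\HH^1$ has rank two.
\end{prop}
\begin{proof}
An element $z\in\Sel^0(E/K_n)[p]$ is a class in $H^1(K_n,E[p])$ which vanishes at $p$ and lies in the Kummer image elsewhere. By Proposition~\ref{prop:ES} with $M=1$ and Lemma~\ref{lem:cheb}, a fixed power of $X$ kills $\theta_nz$. Take $n$ large with $\mu(\theta_n)=0$. Then Proposition~\ref{prop:theta} shows that $X^{s_{n-1}+O(1)}$ kills $\bar Z_n$.

By \eqref{eq:PT}, the sequence $\HH^2_{\loc}[\omega_n]\to Z/\omega_n\to Z_n\to0$ is exact. The summands of $\HH^2_{\loc}$ are either finitely generated over $\Zp$ or of the form $H^2(K_q,T)\otimes\Lambda$. So the first term has a bounded number of generators over $\Zp$. Hence $\bar Z/X^{p^n}$ is killed by $X^j$ with $j=s_{n-1}+O(1)<p^n$. Nakayama's lemma gives $X^j\bar Z=0$. So $\bar Z$ is finite, and it surjects onto every $\bar Z_n$.
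\end{proof}

\subsection{Calculating Kobayashi ranks via theta elements}
\begin{prop}\label{prop:key}
Let $M=2\nu+2$. There are a pair of systems $c^1,c^2$ modulo $p^M$, with index $i_n$, and a constant $\beta$ such that, for $n\gg0$,
\begin{equation}\label{eq:key}
d_n+i_n=2\ord_n\theta_n+\beta.
\end{equation}
The index $i_n$ is bounded along every parity for which $\mu(\theta_n)=0$.
\end{prop}
\begin{proof}
Let $z_1,z_2$ be a basis of $\HH^1$, and let $M'$ and $k$ be as in Proposition~\ref{prop:ES}. Each $M'$-admissible $\fl$ gives a map $\ev_\fl:\HH^1\to\Lambda/p^M$. The free $\Omega$-module $\HH^1/p$ embeds in $\varprojlim H^1(K_n,E[p])$. By Lemma~\ref{lem:cheb}, the common kernel of the maps $\ev_\fl$ on it is torsion, and hence zero. So we can choose $\fl_1,\fl_2$ such that $g=\det(\ev_{\fl_j}(z_i))$ is non-zero modulo $p$. Let $c^1,c^2$ be the associated systems. Classes with coefficients in $T$ lie in the Kummer image away from $p$, so
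\[
\det(\langle z_i,c_n^j\rangle_p)=X^{2k}g\,\theta_n^2\quad\text{in }R_n/p^M.
\]
For $n\gg0$, the right side has valuation $2\ord_n\theta_n+\beta$ with $\beta$ constant. This is less than $M\phi_n$ by Proposition~\ref{prop:theta}. On lifting the $c_n^j$ to $P_n$ and expressing them in a basis, we see that the left side has valuation $d_n+i_n$. The last assertion follows from \eqref{eq:lower} and Proposition~\ref{prop:theta}(ii).
\end{proof}

\subsection{The degenerate layers}
In this subsection, $p$ is odd and $\nu>0$. By Lemma~\ref{lem:res}(iv), $p$ is inert, and the action of $\cO$ on $E[p^\nu]$ from \S\ref{sec:pm} commutes with $G_K$. The image of $G_\Q$ in $\mathrm{Aut}(E[p])$ is the normalizer of $\F_{p^2}^\times$, whose order is prime to $p$.

\begin{lemma}\label{lem:unr}
Let $v\nmid p$ be a prime of $\Q$ or $K$ at which $E$ does not have split multiplicative reduction. Then, for all $m$, the Kummer image for $E[p^m]$ at $v$ is the unramified subgroup. This applies to the prime of $K$ above any non-split $q\ne p$.
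\end{lemma}
\begin{proof}
It suffices to show that the Tamagawa number is prime to $p$. If $v$ is potentially multiplicative, it divides $4$. Otherwise inertia acts on $T$ through a finite group, which embeds in $\mathrm{Aut}(E[p])$ and so has order prime to $p$. Then the component group has order prime to $p$.

An inert prime is not multiplicative, since $\nu>0$. At a ramified prime, some element of inertia lies outside $G_K$ and has trace $0$ modulo $p$. This is impossible for potentially multiplicative reduction, where the trace is $\pm2$.
\end{proof}

\begin{prop}\label{prop:line}
The image of $\HH^1$ in $H/p^\nu$ is contained in $H^{w_0}/p^\nu$.
\end{prop}
\begin{proof}
\emph{Step 1: the image lies in one summand.} For $1\le m\le\nu$, let $\mathbf S_m\subset\varprojlim H^1_\Sigma(K_n,E[p^m])$ consist of the families that are unramified at all non-split $q\ne p$. It is an $\cO[[X]]$-module, and it contains the image of $\HH^1$ by Lemma~\ref{lem:unr}. For $z,z'\in\mathbf S_m$, the terms $\langle z,z'\rangle_q\in\Lambda/p^m$ with $q\ne p$ vanish: either the classes are unramified at $q$, or the term is killed by a power of $X$. So $\langle z,z'\rangle_p=0$. By $\cO$-stability, $\loc_p\mathbf S_m$ is totally isotropic for $[\ ,\ ]$.

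The map $\loc_p$ is injective on $\mathbf S_1$. Indeed, if $\loc_pz=0$, then a fixed power of $X$ carries each $z_n$ into $\Sel^0(E/K_n)[p]$. So $z$ is torsion by Proposition~\ref{prop:fine}. But a family killed by $X$ consists of classes restricted from $K$, and vanishes because $\cor\circ\res=0$.

Hence $\loc_p\mathbf S_1$ is non-zero and lies in $\bar H^\varepsilon$ for a unique sign $\varepsilon$. Let $z$ be a basis vector of $\HH^1$, and let $x^\pm\in(\cO/p^\nu)[[X]]$ be the coordinates of $\loc_pz$ in $H^\pm/p^\nu$. Then $x^+x^-=0$. Also $x^\varepsilon$ is non-zero modulo $p$, so it is not a zero divisor. Thus $x^{-\varepsilon}=0$. To see that $\varepsilon=w_0$, it remains to find a non-zero $z\in\mathbf S_1$ with $\loc_pz\in\bar H^{w_0}$.

\emph{Step 2: a parity over $K$.} Let $S\subset H^1(K,E[p])$ consist of the classes that are unramified outside $p$ and lie in the Kummer image at $p$. Define $S_\Q$ similarly over $\Q$. Then $S_\Q=S^{\tau=1}$ and $\tau$ is semilinear, so $\dim_{\F_{p^2}}S=\dim_{\F_p}S_\Q$.

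By Lemma~\ref{lem:unr}, the local conditions for $S_\Q$ and $\Sel_p(E/\Q)$ differ only at split multiplicative primes $q$. Such a $q$ splits in $K$, so $G_{\Q_q}$ acts on $E[p]$ through $\F_{p^2}^\times$ with an eigenvalue $1$, that is, trivially. The Kummer image is $\Hom(G_{\Q_q},\mu_p)$, and its unramified part has codimension one in it. By \cite[Theorem 1.4]{MR}, each such $q$ changes the parity of the dimension of the Selmer group. The Cassels pairing and the $p$-parity theorem \cite{DD10} give $(-1)^{\dim\Sel_p(E/\Q)}=w(E/\Q)$. Hence $(-1)^{\dim_{\F_{p^2}}S}=w_0$.

\emph{Step 3: passage to $K_\infty$.} Suppose that $z\in H^1(K,E[p])$ is unramified outside $p$ and vanishes at all inert primes outside $\Sigma$. Since $K(E[p])/K$ has degree prime to $p$, Lemma~\ref{lem:cheb} gives $xz+x^p\tau z=0$ for all $x\in\F_{p^2}$. So $z=0$. We can therefore choose a finite set $\mathcal Q$ of such primes for which localization is injective on the classes unramified outside $p$.

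Put $V=\bar H\oplus\bigoplus_{\ell\in\mathcal Q}H^1(K_\ell,E[p])\otimes\Omega$. As in \S\ref{sec:pm}, this is a free $\F_{p^2}[[X]]$-module with a perfect symmetric form. Let $2h$ be its rank. The sums $V^\pm$ of $\bar H^\pm$ and the unramified submodules at $\mathcal Q$ are Lagrangian direct summands.

Let $\cS_n\subset H^1(K_n,E[p])$ consist of the classes unramified outside $\mathcal Q\cup\{p\}$. Then $\cS_n[X]=\res\cS_0$, so $\cS_n$ embeds in $V/X^{p^n}$ by the choice of $\mathcal Q$. By Poitou--Tate duality its image is its own annihilator. Thus $\cS_n$ has dimension $hp^n$ and $\cS_n[X]$ has dimension $h$, so $\cS_n$ is free of rank $h$ over $\F_{p^2}[X]/X^{p^n}$. Consequently $\res\cor\cS_n=X^{\phi_n}\cS_n=\cS_n[X^{p^{n-1}}]=\res\cS_{n-1}$, and $\cor$ is surjective. So $\cS=\varprojlim\cS_n$ is a Lagrangian direct summand of $V$ with $\cS/X=\cS_0$.

Lagrangians fall into two families, distinguished by the parity of the dimension of their intersections, and this parity is constant under specialization \cite{Mum}. Hence $\rank(\cS\cap V^-)\equiv\dim_{\F_{p^2}}S\pmod2$. Since $V^+\cap V^-$ has rank $h-1$, the rank of $\cS\cap V^+$ has the opposite parity. By Step 2, $\cS\cap V^{w_0}$ has odd rank. Any non-zero element of it is as required.
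\end{proof}

\begin{prop}\label{prop:deg}
For degenerate $n\gg0$, we have $\mu(\theta_n)=\nu$, and the index $i_n$ in Proposition~\ref{prop:key} is bounded.
\end{prop}
\begin{proof}
Suppose that $a_p=0$. By Proposition~\ref{prop:pm}(i), the map $H\to\Hom(P_n,R_n)$ kills $H^{w_0}$. By Proposition~\ref{prop:line}, the image of $\HH^1$ is contained in that of $p^\nu H$. Hence
\[
d_n\ge2\nu\phi_n+t_n\ge2\nu\phi_n+2s_{n-1}-O(1).
\]
On the other hand, \eqref{eq:key} gives $d_n+i_n=2\mu(\theta_n)\phi_n+2s_{n-1}+O(1)$, with $\mu(\theta_n)\le\nu$. Both assertions follow.

Now suppose that $a_p=\pm p$, so that $\nu=1$. The same two propositions show that $\HH^1\to\Hom(P_n,R_n)$ vanishes modulo $p$, so $d_n\ge2\phi_n$. By \eqref{eq:key}, this excludes $\mu(\theta_n)=0$. Thus $\mu(\theta_n)=1$ for degenerate $n$. For the other parity, $\mu(\theta_n)=0$ and $i_n$ is bounded.

Let $\bar P_\infty$ be the inverse limit of the $\bar P_n$ over degenerate $n$, along the surjections $-\res^{-1}\circ\cor$ of Proposition~\ref{prop:pm}(ii). It is free of rank two over $\Omega$, and $c^1,c^2$ define elements of it. If these are independent, then $i_n$ is bounded and we are done.

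Otherwise, some $c=h_1c^1+h_2c^2$, with $h_1,h_2\in\Lambda$ not both divisible by $p$, vanishes in $\bar P_\infty$. For degenerate $n$ we then have $\bar c_{n+2}\in\res\bar L_{n+1}$. So $\res\bar c_n=-\cor\bar c_{n+2}=0$, and $c_n$ is divisible by $p$. Now let $n$ be non-degenerate. Divide the relation $a_pc_n=\cor c_{n+1}+\res c_{n-1}$, which holds modulo $p^2$, by $p$. This gives
\[
\bar c_n\in\cor\bar L_{n+1}+\res\bar L_{n-1}=\res\bar L_{n-1}.
\]
So $(\bar h_1,\bar h_2)$ lies in the kernel of the map $(\Omega/X^{\phi_n})^2\to\bar P_n$ defined by $c_n^1,c_n^2$. This kernel has bounded length $i_n$. Letting $n\to\infty$ gives $\bar h_1=\bar h_2=0$, a contradiction.
\end{proof}

\subsection{Final steps of the proof}
\begin{proof}[Proof of Theorem~\ref{main}]
By Propositions~\ref{prop:fine} and~\ref{prop:key}, Proposition~\ref{prop:kob} applies. It gives $\nabla\cX_n=d_n+\rank_{\Zp}Z$ for $n\gg0$. In particular, the ranks of the $\cX_n$ stabilize at some value $r$, which proves (i). As $E(K_\infty)[p]=0$, the map $\cX_n\to\cX_{n-1}$ is surjective. Its kernel is finite, and the torsion subgroup of $\cX_n$ has order $p^{e_n}$. Hence
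\[
e_n-e_{n-1}=\nabla\cX_n-r=2\ord_n\theta_n-i_n+\text{constant}.
\]
If $\nu=0$, then $\mu(\theta_n)=0$ for both parities. If $p$ is odd and $\nu>0$, then $\mu(\theta_n)$ is $\nu$ for degenerate $n$ and $0$ otherwise, by Propositions~\ref{prop:deg} and~\ref{prop:theta}(i). In either case $i_n$ is bounded, by Propositions~\ref{prop:key} and~\ref{prop:deg}. By Proposition~\ref{prop:mono}, it eventually depends only on the parity of $n$. Part (ii) now follows from Proposition~\ref{prop:theta}(ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By \cite[Proposition 2.14 and the proof of Lemma 4.6]{IL}, there are exact sequences
\[
\HH^1\to H/\ker\mathrm{Col}^\pm\to\Sel^\pm(E/K_\infty)^\vee\to Z\to0
\]
whose second terms have rank two. Here $\ker\mathrm{Col}^\pm$ is the annihilator of the signed local points. For $n\geq1$ with $(-1)^n=\pm$, these points include the kernel of $\cor:L_n\to L_{n-1}$, which is $\tau$-stable and has image of finite index in $P_n$. So an element $z$ in the kernel of the first arrow maps to zero in $\Hom(P_n,R_n)$. As $d_n<\infty$, we get $z\in\Phi_n\HH^1$ for infinitely many $n$, and so $z=0$. Hence $\Sel^\pm(E/K_\infty)$ is cotorsion.

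By \cite[Corollary 4.12]{IL}, which does not assume the finiteness of $\Sha$, we now have $\nabla\cX_n=2s_{n-1}+\mu_\pm\phi_n+\lambda_\pm$ for $n\gg0$. Compare this with Theorem~\ref{main}, noting that $\delta=0$.
\end{proof}

\subsection{Two examples}\label{sec:ex}
Let $p=3$ be supersingular, and suppose that $\Delta_E$ is a cube. The image of $G_\Q$ in $\mathrm{Aut}(E[3])$ is then a $2$-group, so it is the normalizer of a non-split Cartan subgroup. The Cartan subgroup cuts out an imaginary quadratic field $K$. This field is unramified at $3$ and at all primes of good or potentially multiplicative reduction.

First let $E$ be $y^2=x^3-68\cdot163\,x+16\cdot163^2$. Here $\Delta_E=2^{21}163^3$, $c_4=2^6\cdot51\cdot163$, $j=51^3/8$ and $a_3=0$. The curve has no complex multiplication, and it is additive at $2$ and $163$. We find $K=\Q(\sqrt{-163})$, which has class number one. The local root numbers over $K$ at $\infty$, $2$ and $163$ are $-1$, $+1$ and $-1$. The prime $5$ is inert and $a_5=-3$, so $\nu=1$. Corollary~\ref{cor} gives $\{\mu_+,\mu_-\}=\{0,2\}$.

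Next let $E$ be the quadratic twist by $5$ of the curve $y^2+y=x^3-7x+12$ of discriminant $-35^3$. Then $a_3=3$, and $E$ is additive at $5$ and $7$ and potentially multiplicative at $5$. So $K=\Q(\sqrt{-7})$ and $\nu=1$. The local root numbers over $K$ at $\infty$, $5$ and $7$ are $-1$, $+1$ and $-1$. Thus the third case of Theorem~\ref{main}(ii) occurs.

\begin{thebibliography}{BKNO}
\bibitem[ARK]{ARK} Abhishek, J. Ray and P. K. Karmakar, \emph{Iwasawa invariants of Bertolini--Darmon theta elements}, arXiv:2605.29783.
\bibitem[BD]{BD} M. Bertolini and H. Darmon, \emph{Iwasawa's main conjecture for elliptic curves over anticyclotomic $\Zp$-extensions}, Ann. of Math. 162 (2005).
\bibitem[BLV]{BLV} M. Bertolini, M. Longo and R. Venerucci, \emph{The anticyclotomic main conjectures for elliptic curves}, arXiv:2306.17784.
\bibitem[BLR]{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron models}, Springer, 1990.
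\bibitem[BC]{BC} J.-F. Boutot and H. Carayol, \emph{Uniformisation $p$-adique des courbes de Shimura}, Ast\'erisque 196--197 (1991).
\bibitem[BBL]{BBL} A. Burungale, K. B\"uy\"ukboduk and A. Lei, \emph{Anticyclotomic Iwasawa theory of abelian varieties of $\mathrm{GL}_2$-type at non-ordinary primes}, arXiv:2211.03722.
\bibitem[BHKO]{BHKO} A. Burungale, W. He, S. Kobayashi and K. Ota, \emph{Hecke $L$-values, definite Shimura sets and mod $\ell$ non-vanishing}, arXiv:2408.13932.
\bibitem[BKNO]{BKNO} A. Burungale, S. Kobayashi, K. Nakamura and K. Ota, \emph{A local sign decomposition for symplectic self-dual Galois representations of rank two}, arXiv:2508.17776.
\bibitem[BKO1]{BKO21} A. Burungale, S. Kobayashi and K. Ota, \emph{Rubin's conjecture on local units in the anticyclotomic tower at inert primes}, Ann. of Math. 194 (2021).
\bibitem[BKO2]{BKO24} A. Burungale, S. Kobayashi and K. Ota, \emph{On the Tate--Shafarevich groups of CM elliptic curves over anticyclotomic $\Zp$-extensions at inert primes}, 2024.
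\bibitem[Car]{Car} H. Carayol, \emph{Formes modulaires et repr\'esentations galoisiennes \`a valeurs dans un anneau local complet}, Contemp. Math. 165 (1994).
\bibitem[CV]{CV} C. Cornut and V. Vatsal, \emph{CM points and quaternion algebras}, Doc. Math. 10 (2005).
\bibitem[DI]{DI} H. Darmon and A. Iovita, \emph{The anticyclotomic main conjecture for elliptic curves at supersingular primes}, J. Inst. Math. Jussieu 7 (2008).
\bibitem[DD1]{DD10} T. Dokchitser and V. Dokchitser, \emph{On the Birch--Swinnerton-Dyer quotients modulo squares}, Ann. of Math. 172 (2010).
\bibitem[DD2]{DD12} T. Dokchitser and V. Dokchitser, \emph{Surjectivity of mod $2^n$ representations of elliptic curves}, Math. Z. 272 (2012).
\bibitem[Haz]{Haz} M. Hazewinkel, \emph{On norm maps for one dimensional formal groups I}, J. Algebra 32 (1974).
\bibitem[IP]{IP} A. Iovita and R. Pollack, \emph{Iwasawa theory of elliptic curves at supersingular primes over $\Zp$-extensions of number fields}, J. reine angew. Math. 598 (2006).
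\bibitem[IL1]{IL} E. I\c s\i k and A. Lei, \emph{The growth of Tate--Shafarevich groups of $p$-supersingular elliptic curves over anticyclotomic $\Zp$-extensions at inert primes}, arXiv:2409.02202.
\bibitem[IL2]{IL2} E. I\c s\i k and A. Lei, \emph{On the growth of Tate--Shafarevich groups of $p$-supersingular abelian varieties of $\mathrm{GL}_2$-type over $\Zp$-extensions of number fields}, arXiv:2510.11511.
\bibitem[Kob]{Kob} S. Kobayashi, \emph{Iwasawa theory for elliptic curves at supersingular primes}, Invent. Math. 152 (2003).
\bibitem[Kur]{Kur} M. Kurihara, \emph{On the Tate Shafarevich groups over cyclotomic fields of an elliptic curve with supersingular reduction I}, Invent. Math. 149 (2002).
\bibitem[LLM]{LLM} A. Lei, M. F. Lim and K. M\"uller, \emph{Asymptotic formula for Tate--Shafarevich groups of $p$-supersingular elliptic curves over anticyclotomic extensions}, arXiv:2203.14164.
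\bibitem[Maz]{Maz} B. Mazur, \emph{Rational points of abelian varieties with values in towers of number fields}, Invent. Math. 18 (1972).
\bibitem[MR]{MR} B. Mazur and K. Rubin, \emph{Finding large Selmer rank via an arithmetic theory of local constants}, Ann. of Math. 166 (2007).
\bibitem[M\"ul]{Mul} K. M\"uller, \emph{An asymptotic formula for Tate--Shafarevich groups of CM elliptic curves at supersingular primes}, arXiv:2504.05734.
\bibitem[Mum]{Mum} D. Mumford, \emph{Theta characteristics of an algebraic curve}, Ann. Sci. \'Ecole Norm. Sup. 4 (1971).
\bibitem[Nek]{Nek} J. Nekov\'a\v r, \emph{Level raising and anticyclotomic Selmer groups for Hilbert modular forms of weight two}, Canad. J. Math. 64 (2012).
\bibitem[PW]{PW} R. Pollack and T. Weston, \emph{On anticyclotomic $\mu$-invariants of modular forms}, Compos. Math. 147 (2011).
\bibitem[Ray]{Ray} M. Raynaud, \emph{Sch\'emas en groupes de type $(p,\dots,p)$}, Bull. Soc. Math. France 102 (1974).
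\bibitem[Sai]{Sai} H. Saito, \emph{On Tunnell's formula for characters of $\mathrm{GL}(2)$}, Compos. Math. 85 (1993).
\bibitem[Ser]{Ser} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. 15 (1972).
\bibitem[Tun]{Tun} J. Tunnell, \emph{Local $\epsilon$-factors and characters of $\mathrm{GL}(2)$}, Amer. J. Math. 105 (1983).
\bibitem[Vat]{Vat} V. Vatsal, \emph{Special values of anticyclotomic $L$-functions}, Duke Math. J. 116 (2003).
\bibitem[YZ]{YZ} X. Yan and X. Zhu, \emph{Rubin's conjecture on local units in the anticyclotomic tower at inert primes: $p=3$ case}, arXiv:2401.09037.
\end{thebibliography}

\end{document}
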